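# A maximum-principle proof of the Huang–Mei–Wang stability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Mei and Wang showed that planar waves of a delayed monostable equation with nonlocal dispersal in $\mathbb R^n$ are globally stable. The rate is $t^{-n/2}$ at the critical speed and $t^{-n/2}e^{-\mu t}$ above it. We prove their theorem, under weaker hypotheses, using three explicit barriers and Gronwall's inequality. The main idea is to estimate the error together with all its convolutions with powers of the birth kernel. This family has an elementary supersolution, which replaces the Fourier analysis and the theory of linear delay equations.

## 1. Introduction

### The theorem

Write
$$\mathcal Dv=\partial_tv+v-J*v,\qquad v^\tau(t,x)=v(t-\tau,x),\qquad f_r(y)=(4\pi r)^{-n/2}e^{-|y|^2/4r},$$
where $J$ is a probability density on $\mathbb R^n$ and $\tau\ge0$. Fix $\beta>0$, put $f=f_\beta$, and consider
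$$\mathcal Du+d(u)=f*b(u^\tau)\quad(t>0),\qquad u=u_0\quad(-\tau\le t\le0).\tag{1}$$

Throughout we assume hypotheses (H₁)–(H₃) of [1]:

* $b,d\in C^2[0,u_+]$ are nondecreasing, $b$ is concave and $d$ is convex;
* $b(0)=d(0)=0$ and $b(u_+)=d(u_+)$;
* $b'(0)>d'(0)$ and $b'(u_+)<d'(u_+)$.

In particular $b>d\ge0$ on $(0,u_+)$. Define
$$G_c(\kappa)=c\kappa+1+d'(0)-\int J(y)e^{-\kappa y_1}\,dy,\qquad H_c(\kappa)=b'(0)e^{\beta\kappa^2-\kappa c\tau}.$$
At the critical speed $c_*>0$ the two graphs are tangent, at a point $\lambda=\lambda_*>0$. We use only that they meet there:
$$G_{c_*}(\lambda)=H_{c_*}(\lambda)=:a>0.\tag{2}$$

A *wave* of speed $c\ge c_*$ is a solution $\phi(\xi)$, $\xi=x_1+ct$, with values in $[0,u_+]$, $\phi(-\infty)=0$ and $\phi(+\infty)=u_+$. We regard $\xi$ and $\phi$ as functions of $(t,x)$.

The kernel hypotheses of [1] are:

* **(J₁)** $J(x)=\prod_iJ_i(x_i)$, where the $J_i$ are smooth even probability densities and $\int|s|J_1(s)e^{-\lambda s}ds<\infty$.
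* **(J₂)** $\hat J(\eta)=1-\mathcal K|\eta|^\alpha+o(|\eta|^\alpha)$ as $\eta\to0$, with $\mathcal K>0$ and $0<\alpha\le2$.

The weight is $w=\max\{1,e^{-\lambda(x_1-x_*)}\}$ with a constant $x_*>0$. The norms are $\|g\|_{L^1_w}=\int w|g|$ and $\|g\|^2_{H^m_w}=\sum_{|j|\le m}\int w|\partial^jg|^2$.

**Theorem 1** (Huang–Mei–Wang [1, Theorems 2.2 and 2.3]). *Assume (J₁) and (J₂). Let $\phi$ be a wave of speed $c\ge c_*$, and let $Y=H^m_w\cap L^1_w$ with $m>n/2$. Suppose that $0\le u_0\le u_+$, that $u_0-\phi\in C([-\tau,0];Y)$ and, if $\tau>0$, that $\partial_s(u_0-\phi)\in L^1([-\tau,0];Y)$. Then (1) has a unique global solution, and*
$$\sup_x|u(t,x)-\phi(x_1+ct)|\le C(1+t)^{-n/\alpha}e^{-\mu t}.$$
*Here $\mu=0$ if $c=c_*$. If $c>c_*$, then $\mu$ is some constant with*
$$0<\mu<\min\{d'(u_+)-b'(u_+),\ \varepsilon_1[G_c(\lambda)-H_c(\lambda)]\},\tag{3}$$
*where $\varepsilon_1=1$ for $\tau=0$, $\ 0<\varepsilon_1<1$ for $\tau>0$, and $\varepsilon_1\to0$ as $\tau\to\infty$.*

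### Known proofs

The proof in [1] traps $u$ between two auxiliary solutions and dominates their errors by solutions of a linear delay equation. It solves that equation with the Fourier transform and the delayed exponential function. It then estimates low and high frequencies separately, using bounds of Mei and Wang [2].

Xu, Ji, Huang, Mei and Yin [3], following [4], treat nonmonotone $b$ in dimension one. They avoid the auxiliary solutions by dominating $|u-\phi|$ directly, but keep the same linear analysis.

For the analogous equation with Laplacian diffusion, Benguria and Solar [5] and Solar [6] replace the delayed exponential by a Halanay inequality at each frequency and an estimate of the resulting characteristic root. In that setting [6] proves local stability in $\mathbb R^n$ and global stability on the line. For local equations, Solar and Trofimchuk [7] use barriers to obtain exponential stability of noncritical waves and asymptotic stability of critical ones.

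Without delay, linear nonlocal decay can also be derived from the series of convolution powers [8, 9] or from energy inequalities [10].

### What is new

We prove the following stronger statement. Apart from (2), it asks nothing of the probability density $J$.

**Theorem 2.** *Assume (2), and let $\phi$ be a wave of speed $c\ge c_*$. Let $u_0\in C([-\tau,0];C_b(\mathbb R^n))$ take values in $[0,u_+]$. Suppose there are constants $A$, $N$ and $\kappa\in(0,\lambda]$ such that*

* **(a)** $\int e^{-\lambda x_1}|u_0-\phi|(s,x)\,dx\le A$ *for* $-\tau\le s\le0$;
* **(b)** $|u_0-\phi|(s,x)\le Ae^{\kappa x_1}$ *for* $-\tau\le s\le0$ *and* $x\in\mathbb R^n$;
* **(c)** $\inf\{u_0(0,x):x_1\ge N\}>0$.

*Then (1) has a unique global solution with values in $[0,u_+]$, and*
$$\sup_x|u(t,x)-\phi(x_1+ct)|\le Cq(t),\qquad q(t)=(1+t)^{-n/2}e^{-\mu t},$$
*for every $\mu$ satisfying*
$$0\le\mu\le\lambda(c-c_*),\qquad \mu<G_c(\kappa),\qquad \mu+b'(u_+)e^{\mu\tau}<d'(u_+).\tag{4}$$

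The function $G_c$ is concave, with $G_c(0)\ge0$ and $G_c(\lambda)=a+\lambda(c-c_*)>0$. Hence $G_c(\kappa)>0$. So (4) always allows $\mu=0$, and it allows all small $\mu>0$ when $c>c_*$.

The contribution is the proof. It uses no Fourier transform, fundamental solution, energy estimate or auxiliary Cauchy problem. One argument covers all $n\ge1$, $\tau\ge0$ and $c\ge c_*$, and no result of [1] is used.

Step 1 below replaces the whole linear theory of [1, §3] and [2]. I have not found its barrier in the literature. The other ideas are standard:

* Estimating $|u-\phi|$ directly is as in [3, 4, 6].
* Step 2 is a KPP subsolution argument in the spirit of [11].
* Step 3 is the spatially constant barrier of [12] and [1].
* Conditions similar to (a)–(c) and (4) appear in [6] for the Laplacian on the line.

Step 2 also supplies an argument omitted in [1]. Solutions below the wave are said there to be handled like those above it, but the convexity inequalities used behind the front reverse direction in that case.

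## 2. Preliminaries

All our comparisons use the following form of Gronwall's inequality.

**Lemma.** *Let $X$ be a set. Let $h:[T-\tau,\infty)\times X\to[0,\infty)$ be bounded on bounded time intervals and zero for $t\le T$. Put $M(t)=\sup_{s\le t}\sup_Xh(s,\cdot)$. Suppose there is $K\ge 0$ such that, at each point of $X$, the function $h$ is locally Lipschitz in $t$ and*
$$\partial_th\le KM(t)\quad\text{for a.e. $t$ at which } h>0.$$
*Then $h\equiv0$.*

*Proof.* We have $\partial_th=0$ a.e. where $h=0$. Hence $M(t)\le K\int_T^tM(s)\,ds$, and so $M=0$. ∎

**Existence and uniqueness.** Extend $b$ and $d$ continuously by constants outside $[0,u_+]$. Then (1) is a globally Lipschitz differential equation in $C_b(\mathbb R^n)$. Picard's theorem, applied on successive intervals of length $\tau$ if $\tau>0$, gives a unique global solution.

Let $h=\operatorname{dist}(u,[0,u_+])$. Where $u<0$ we have $-\partial_tu\le M$. Where $u>u_+$ we have $\partial_tu\le M-d(u_+)+b(u_+)=M$. The Lemma gives $0\le u\le u_+$.

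**The error.** Put $z=|u-\phi|$. By (1), $z$ is Lipschitz in $t\ge0$, uniformly in $x$. Subtract the equations for $u$ and $\phi$ and multiply by $\operatorname{sgn}(u-\phi)$. Since $d$ is nondecreasing, for each $x$ and a.e. $t>0$ we get
$$\mathcal Dz+|d(u)-d(\phi)|\le f*|b(u)-b(\phi)|^\tau.\tag{5}$$

**Tails.** We will use the following fact twice.

> **(T)** Given $L$ and $\gamma>0$, there is $R>L$ with this property. At any point with $\xi\ge R$, each of the averages $J*v$ and $f*v^\tau$ gives weight at most $\gamma$ to the values of $v$ on $\{\xi<L\}$.

Indeed, take $R$ so large that $\int_{y_1>R-L-c\tau}(J+f)\,dy\le\gamma$.

## 3. Proof of Theorem 2

### Step 1. For every $R$ there is $C_R$ such that $z\le C_Rq(t)$ on $\{\xi\le R,\ t\ge0\}$

Put $Z_0=z$ and $Z_k=f_{k\beta}*z$ for $k\ge1$, so that $f*Z_k=Z_{k+1}$. Use $d'\ge d'(0)$ and $0\le b'\le b'(0)$ in (5), and convolve with $f_{k\beta}$. This gives
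$$(\mathcal D+d'(0))Z_k\le b'(0)Z_{k+1}^\tau\qquad(k\ge0).\tag{6}$$
(To justify the convolution, first integrate the inequality in $t$.)

Fix $\varepsilon>0$ with $\varepsilon\tau\le\frac12$ and $3n\varepsilon\le a$. The barrier is
$$W_k=e^{\lambda(x_1+c_*t)+k\beta\lambda^2}\,\rho^{-n/2},\qquad \rho=1+k+\varepsilon(t+\tau)\ge1.$$
By (2),
$$(\mathcal D+d'(0))W_k=\Big(a-\frac{n\varepsilon}{2\rho}\Big)W_k\ge a\Big(1-\frac1{6\rho}\Big)W_k,$$
while
$$b'(0)W_{k+1}^\tau=a\Big(\frac{\rho}{\rho+1-\varepsilon\tau}\Big)^{n/2}W_k\le a\Big(1-\frac1{3\rho}\Big)^{1/2}W_k\le a\Big(1-\frac1{6\rho}\Big)W_k.$$
So $(W_k)$ satisfies the reverse of (6).

The function $E=e^{\kappa\xi-G_c(\kappa)t}$ solves $(\mathcal D+d'(0))E=0$, and the index $0$ never occurs on the right of (6). Hence the family
$$\overline W_0=W_0+E,\qquad \overline W_k=W_k\quad(k\ge1)$$
also satisfies the reverse of (6).

Next we compare the initial values. Completing the square gives $f_r(y)\le(4\pi r)^{-n/2}e^{r\lambda^2+\lambda y_1}$. By (a),
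$$Z_k(s,x)\le A(4\pi k\beta)^{-n/2}e^{\lambda x_1+k\beta\lambda^2}\qquad(k\ge1,\ -\tau\le s\le0),$$
and $\rho\le3k$ in this range. For $k=0$ we have (b). So there is a single constant $C$ such that $Z_k\le C\overline W_k$ on $[-\tau,0]$ for all $k\ge0$.

Apply the Lemma to $h(t,x,k)=(Z_k-C\overline W_k)^+$, which is at most $u_+$. Where $h>0$, subtracting the two differential inequalities gives $\partial_th\le(1+b'(0))M$. Hence $h\equiv0$. For $k=0$ this says, with a new $C$,
$$z\le C\Big[(1+t)^{-n/2}e^{\lambda\xi-\lambda(c-c_*)t}+e^{\kappa\xi-G_c(\kappa)t}\Big]\qquad(t\ge0).\tag{7}$$
The claim follows from the first two conditions in (4).

### Step 2. For every $\ell\in(0,u_+)$ there is $L$ such that $u,\phi\ge\ell$ on $\{\xi\ge L\}$ for all large $t$

We first record a crude lower bound. With $\Lambda=1+d'(u_+)$, equation (1) gives $\partial_t(e^{\Lambda t}u)\ge f*b(u^\tau)\ge0$. So (c) gives $\delta_0>0$ with $u\ge\delta_0$ for $0\le t\le1$ and $x_1\ge N$. Integrating the same inequality over $[\tau,\tau+1]$ yields
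$$e^{\Lambda t}u(t,x)\ge b(\delta_0)\int_{y_1\le x_1-N}f(y)\,dy\qquad(t\ge\tau+1).\tag{8}$$

Put $b_\ell=b(\ell)/\ell$ and $d_\ell=d(\ell)/\ell$, so that $b_\ell>d_\ell$. For $0\le v\le\ell$ we have $b(v)\ge b_\ell v$ and $d(v)\le d_\ell v$. Choose, in this order:

* $\gamma\in(0,1)$ with $(1-\gamma)e^{-\gamma\tau}b_\ell\ge d_\ell+2\gamma$;
* $L$ with $\inf_{\xi\ge L}\phi>\ell$, and then $R$ from (T);
* $T\ge2\tau+1$ with $u\ge\ell$ on $\{L\le\xi\le R,\ t\ge T-\tau\}$, by Step 1;
* $\delta>0$ with $u\ge\delta$ on $\{\xi\ge L,\ T-\tau\le t\le T\}$, by (8).

The barrier is $p(t)=\min\{\delta e^{\gamma(t-T)},\ell\}$. It satisfies $p'\le\gamma p$ and $p^\tau\ge e^{-\gamma\tau}p$.

Let $h=(p-u)^+\mathbf 1_{\{\xi\ge L\}}$ for $t\ge T-\tau$. It vanishes for $t\le T$. It also vanishes for $\xi\le R$, so it is locally Lipschitz in $t$.

On $\{\xi\ge L\}$ we have $u\ge(p-M)^+$, and hence $b(u)\ge b_\ell(p-M)^+$. Where $h>0$ we have $u<p$ and $\xi>R$, so (1) and (T) give
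$$\begin{aligned}\partial_tu&\ge\big[(1-\gamma)p-M\big]-(1+d_\ell)p+b_\ell\big[(1-\gamma)p^\tau-M\big]\\&\ge\gamma p-(1+b_\ell)M.\end{aligned}$$
Thus $\partial_th\le(1+b_\ell)M$ there, and the Lemma gives $h\equiv0$. Since $p=\ell$ for large $t$, the claim follows.

### Step 3. The bound $z\le Cq(t)$ holds everywhere

By the last condition in (4), we can choose $\ell\in(0,u_+)$ and a new $\gamma>0$ such that
$$\mu+Be^{\mu\tau}<d'(\ell),\qquad\text{where } B=b'(\ell)+\gamma b'(0).$$
Take $L$ from Step 2 and $R$ from (T). As $t\to\infty$, we have $q'/q\to-\mu$ and $q^\tau/q\to e^{\mu\tau}$. So there is $T\ge\tau$ with
$$Bq^\tau-d'(\ell)q\le q'\quad(t\ge T),\qquad u,\phi\ge\ell\quad(\xi\ge L,\ t\ge T-\tau).$$

Let $h=(z-Cq)^+$ for $t\ge T-\tau$, with $C=\max\{C_R,u_+/q(T)\}$. It vanishes for $t\le T$ and, by Step 1, for $\xi\le R$.

On $\{\xi\ge L\}$ we have $|d(u)-d(\phi)|\ge d'(\ell)z$ and $|b(u)-b(\phi)|\le b'(\ell)z$. Elsewhere $|b(u)-b(\phi)|\le b'(0)z$. Everywhere $z\le Cq+M$. Where $h>0$ we have $z>Cq$ and $\xi>R$, so (5) and (T) give
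$$\begin{aligned}\partial_tz&\le(Cq+M)-(1+d'(\ell))Cq+B(Cq^\tau+M)\\&\le Cq'+(1+B)M.\end{aligned}$$
The Lemma gives $z\le Cq$ for $t\ge T$. For $0\le t\le T$ we have $z\le u_+\le Cq$. This proves Theorem 2. ∎

## 4. Theorem 2 implies Theorem 1

**The exponent.** By (J₁), the even density $J_1$ has a finite variance $\sigma^2>0$. So $\hat J(s,0,\dots,0)=1-\frac12\sigma^2s^2+o(s^2)$. Comparing with (J₂) shows that the hypotheses of Theorem 1 force $\alpha=2$.

**The data.** Put $g=u_0-\phi$. Condition (a) holds because $w\ge e^{-\lambda x_1}$. Sobolev's inequality on the unit cube $Q_x$ centred at $x$ gives
$$|g(s,x)|\le C\|g(s)\|_{H^m(Q_x)}\le C'w(x_1)^{-1/2}\|g(s)\|_{H^m_w}.$$
This yields (b) with $\kappa=\lambda/2$. The same embedding gives $u_0\in C([-\tau,0];C_b)$. The middle term tends to $0$ as $|x|\to\infty$, and $\phi(+\infty)=u_+$, so (c) holds.

**The rate.** For $c=c_*$ take $\mu=0$. For $c>c_*$, let $\nu>0$ solve $\nu+b'(u_+)e^{\nu\tau}=d'(u_+)$, and put
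$$\mu_*=\min\{\lambda(c-c_*),\,G_c(\lambda/2),\,\nu\}>0,\qquad \Delta=G_c(\lambda)-H_c(\lambda).$$
Every $\mu\in(0,\mu_*)$ satisfies (4). Moreover $\nu\le d'(u_+)-b'(u_+)$ and $\lambda(c-c_*)\le\Delta$, with equality in both when $\tau=0$.

If $\tau=0$, every $\mu\in(0,\mu_*)$ therefore satisfies (3). If $\tau>0$, take
$$\varepsilon_1=\frac{\mu_*}{(1+\tau)\Delta}\in\Big(0,\frac1{1+\tau}\Big],$$
which does not depend on the data. Then every $\mu$ in the range (3) satisfies (4). This proves Theorem 1. ∎

## 5. Remarks on the statement

Nothing in this section is needed for the proofs above.

**The range (3) when $\tau=0$.** In [1] the estimate is asserted for *some* $\mu$ in this range; see the introduction and Lemmas 5.2–5.3 there. One may ask whether it holds for *every* such $\mu$.

It does if (b) holds with $\kappa=\lambda$. In that case $G_c(\lambda)>\lambda(c-c_*)$, so (3) implies (4). This covers data with $e^{-\lambda x_1}(u_0-\phi)\in H^m$, the condition needed to apply the linear estimates of [1].

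With only the $H^m_w$ norm as defined in [1], it can fail. Take $n=m=1$, $\tau=0$, a Gaussian $J$, $b(u)=u$ and $d(u)=u^P$. Then $u_+=1$, and $c_*$ and $\lambda$ do not depend on the integer $P\ge2$. Choose first $c$ and then $P$ so large that
$$\theta:=2+\tfrac23\lambda c<\min\{P-1,\ \lambda(c-c_*)\}.$$
The right side is the upper limit in (3).

Waves exist for every $c\ge c_*$ [1, Theorem 2.1]. Take one of speed $c$, translated so that $\phi\le\frac14$ on $(-\infty,0]$. Let $u_0=\phi+\sum_{j\ge2}g_j$, where $g_j$ is the tent function centred at $-j$ with height $j^{-2}e^{-2\lambda j/3}$ and base $e^{-\lambda j/3}$. The $L^1_w$ and $H^1_w$ norms of $g_j$ are both $O(j^{-2})$, so $u_0$ satisfies the hypotheses of Theorem 1.

The Lemma applied to $(\phi-u)^+$ gives $u\ge\phi$. Since $G_c(\kappa)\ge\kappa(c-c_*)$, estimate (7) shows that $z(t,-j)\to0$ as $j\to\infty$, uniformly for $0\le t\le j/c$. For large $j$ we thus have $u\le\frac12$ at these points. As $d'\le1$ on $[0,\frac12]$, it follows that $\partial_tz\ge-2z$ there. Hence
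$$z(j/c,-j)\ge j^{-2}e^{-\theta j/c},$$
which rules out every $\mu>\theta$. So the middle condition in (4) cannot simply be dropped.

**Scope.** As in Theorem 1, the birth kernel is the heat kernel with $\beta>0$. We do not treat the limit $\beta=0$ or the other kernels discussed in [1, §6], and we make no claim that the rates are optimal.

## References

[1] R. Huang, M. Mei, Y. Wang, *Planar traveling waves for nonlocal dispersion equation with monostable nonlinearity*, Discrete Contin. Dyn. Syst. 32 (2012), 3621–3649. Numbering follows arXiv:1103.2498.

[2] M. Mei, Y. Wang, *Remark on stability of traveling waves for nonlocal Fisher-KPP equations*, Int. J. Numer. Anal. Model. Ser. B 2 (2011), 379–401.

[3] T. Xu, S. Ji, R. Huang, M. Mei, J. Yin, *Theoretical and numerical studies on global stability of traveling waves with oscillations for time-delayed nonlocal dispersion equations*, Int. J. Numer. Anal. Model. 17 (2020), 68–86.

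[4] M. Mei, K. Zhang, Q. Zhang, *Global stability of traveling waves with oscillations for Nicholson's blowflies equation*, arXiv:1802.09150.

[5] R. Benguria, A. Solar, *An estimation of level sets for non local KPP equations with delay*, arXiv:1801.06151.

[6] A. Solar, *Stability of non-monotone and backward waves for delay non-local reaction-diffusion equations*, arXiv:1808.07200.

[7] A. Solar, S. Trofimchuk, *Speed selection and stability of wavefronts for delayed monostable reaction-diffusion equations*, arXiv:1412.3129.

[8] E. Chasseigne, M. Chaves, J. D. Rossi, *Asymptotic behavior for nonlocal diffusion equations*, J. Math. Pures Appl. 86 (2006), 271–291.

[9] S. Khomrutai, *Nonlocal equations with regular varying decay solutions*, arXiv:1801.02777.

[10] J. A. Cañizo, A. Molino, *Improved energy methods for nonlocal diffusion problems*, arXiv:1612.08007.

[11] D. G. Aronson, H. F. Weinberger, *Multidimensional nonlinear diffusion arising in population genetics*, Adv. Math. 30 (1978), 33–76.

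[12] M. Mei, C. Ou, X.-Q. Zhao, *Global stability of monostable traveling waves for nonlocal time-delayed reaction-diffusion equations*, SIAM J. Math. Anal. 42 (2010), 2762–2790.
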